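\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introQ}[introthm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
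\newcommand{\fn}{\mathfrak{n}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\dotimes}{\otimes^{\mathbf{L}}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Homotopy abelian Kapranov $L_\infty[1]$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A DG Lie algebroid $\cL$ determines a Kapranov $L_\infty[1]$ algebra over the DG algebra $\fR$ of functions on its base. Bandiera, Seol, Sti\'enon and Xu showed that this algebra is linearizable over $\fR$ exactly when the Atiyah class vanishes, and that it is always homotopy abelian over the ground field. We prove that it is homotopy abelian over $\fR$ exactly when the Atiyah class vanishes in the derived category of $\fR$, and that it is always homotopy abelian over a square-zero extension of $\fR$. Both results follow from a criterion that applies to every morphism of DG commutative algebras $\fS\to\fR$.

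As an application, Kapranov's algebra of a compact K\"ahler manifold is homotopy abelian over the Dolbeault algebra itself. This fails for some compact non-K\"ahler manifolds. We also show that, over a general $\fS$, the binary bracket is not the only obstruction: the first obstruction can have any arity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a K\"ahler manifold $X$, Kapranov \cite{Ka} assembled the curvature and its covariant derivatives into an $L_\infty[1]$ structure on $\Omega^{0,\bullet}_X(T^{1,0}_X)$. The binary bracket represents the Atiyah class \cite{At}, and all brackets of arity at least two are multilinear over the Dolbeault algebra $\Omega_X^{0,\bullet}$. Analogous structures exist for Lie pairs \cite{LSX} and for DG manifolds \cite{MSX,SSX}. Bandiera \cite{Ba1,Ba2} proved that Kapranov's algebra is homotopy abelian over $\mathbb{C}$, and Lazarev \cite{La} proved a similar result for the Chevalley--Eilenberg complex of an $L_\infty$ algebra.

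These constructions were unified by Bandiera, Seol, Sti\'enon and Xu \cite{BSSX}. Let $\cL$ be a DG Lie algebroid over a DG manifold $(\cM,Q)$, and put
\[ \fR=(C^\infty(\cM),Q),\qquad \sL=\Gamma(\cL). \]
They endow $\sL$ with an $L_\infty[1]$ $\fR$-algebra structure, unique up to isomorphism, which we call the Kapranov algebra of $\cL$. They show that it is $\fR$-linearizable if and only if the Atiyah class of $\cL$ vanishes, and that it is always homotopy abelian over the ground field $\KK$ \cite[Theorems~3.7, 3.11 and~3.13]{BSSX}. Their splitting criterion for linearizability, which extends that of \cite{Ba2}, has since been reproved and carried over to other settings by Seol and Wang \cite{SW}.

Linearizability means isomorphism with an abelian algebra, whereas homotopy abelianness only asks for a zig-zag of quasi-isomorphisms. The two notions agree over a field, but they differ over $\fR$ \cite[Remark~3.17]{BSSX}. The results above therefore do not say when $\sL$ is homotopy abelian over $\fR$, or over the algebras lying between $\KK$ and $\fR$.

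\begin{introQ}\label{Q}
Let $\gamma:\fS\to\fR$ be a morphism of DG commutative algebras. When is the Kapranov algebra $\sL$ homotopy abelian over $\fS$? Is its binary bracket the only obstruction?
\end{introQ}

Two classes enter our answer:
\[ \alpha_\gamma\in\Ext^1_\fS(\sL\dotimes_\fS\sL,\ \fR\dotimes_\fS\sL),\qquad
\beta_\fS(\sL)\in\Ext^1_\fS(\sL\dotimes_\fS\sL,\ \sL). \]
The second is the binary bracket, viewed in the derived category of $\fS$. In particular, $\beta_\fR(\sL)$ is, up to sign, the image of the Atiyah class of $\cL$ in the derived category of $\fR$. The first is an Atiyah class of the module $\fR\dotimes_\fS\sL$. The multiplication $\mu:\fR\dotimes_\fS\sL\to\sL$ sends $\alpha_\gamma$ to $-\beta_\fS(\sL)$.

\begin{introthm}[Theorem~\ref{thm:main}, Corollary~\ref{cor:R}, Theorem~\ref{thm:C}]\label{thm:B}
Let $\cL$ be any DG Lie algebroid.
\begin{enumerate}
\item\label{B1} The Kapranov algebra $\sL$ is $\fR$-homotopy abelian if and only if $\beta_\fR(\sL)=0$.
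\item\label{B2} It is always homotopy abelian over the square-zero extension $\fC=\fR\oplus\Gamma(\cL^\vee)[-1]$ of $\fR$ obtained by truncating the Chevalley--Eilenberg algebra of $\cL$.
\item\label{B3} For every morphism $\gamma:\fS\to\fR$,
\[ \alpha_\gamma=0\quad\Longrightarrow\quad \sL\text{ is $\fS$-homotopy abelian}\quad\Longrightarrow\quad\beta_\fS(\sL)=0. \]
The three conditions are equivalent when $\mu$ is a quasi-isomorphism.
\end{enumerate}
\end{introthm}

Homotopy abelianness is preserved by restriction of scalars, so \ref{B2} contains the theorem of \cite{BSSX} over $\KK$. It shows that a first-order thickening of $\fR$ already suffices to remove all the brackets.

The proof rests on the recursive Poincar\'e--Birkhoff--Witt (PBW) formula of Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}, whose graded form appears in \cite{MSX,LS}. We apply this formula to an arbitrary DG module mapping to $\sL$, instead of $\sL$ itself. That a single Atiyah class can control a PBW map to all orders is known from \cite{CCT,LSX,SSX}. Computing Atiyah classes with connections on resolutions is also standard; see \cite{BF}.

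For Lie pairs and complex manifolds we obtain the following.

\begin{introthm}[Theorem~\ref{thm:pair}, Corollary~\ref{cor:Kahler}, Example~\ref{ex:nil}]\label{thm:Cintro}
\leavevmode
\begin{enumerate}
\item The Kapranov algebra of a Lie pair $(L,A)$ is homotopy abelian over the Chevalley--Eilenberg algebra $\Omega_L^\bullet$. In particular, that of a complex manifold is homotopy abelian over the de Rham algebra.
\item The Kapranov algebra of a compact K\"ahler manifold is homotopy abelian over the Dolbeault algebra $(\Omega^{0,\bullet}_X,\bar\partial)$.
\item There is a compact complex fourfold whose Kapranov algebra is not homotopy abelian over its Dolbeault algebra.
\end{enumerate}
\end{introthm}

Theorem~\ref{thm:B}\ref{B1} suggests that $\beta_\fS(\sL)$ might be the only obstruction over every $\fS$. We disprove this, both for DG manifolds and for Lie pairs.

\begin{introthm}[Theorems~\ref{thm:node} and~\ref{thm:universal}, Example~\ref{ex:alpha}]\label{thm:D}
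\leavevmode
\begin{enumerate}
\item For each $n\geq3$ there are a DG manifold $\cM$ and a morphism $\KK[t]\to\fR$ with the following properties. Over $\KK[t]$, the Kapranov algebra $\XX(\cM)$ is quasi-isomorphic to an algebra whose only nonzero brackets have arity $1$ and $n$, but it is not homotopy abelian.
\item For every nonzero polynomial map $f$ without constant or linear term, there are a Lie pair and a subalgebra $\fS\subset\fR$, over which $\fR$ is free of rank two, with the following properties. Over $\fS$, the Kapranov algebra is isomorphic to an algebra whose higher brackets are the Taylor coefficients of $f$, and it is not homotopy abelian.
\item Neither implication in Theorem~\ref{thm:B}\ref{B3} can be reversed in general.
\end{enumerate}
\end{introthm}

Thus we answer Question~\ref{Q} completely when $\mu$ is a quasi-isomorphism. For general $\gamma$ we give a sufficient condition and a necessary condition, not a characterization, and Theorem~\ref{thm:D} shows that removing a bounded number of brackets is never a sufficient test for all examples.

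\section{Homotopy abelian \texorpdfstring{$L_\infty[1]$}{L-infinity[1]} algebras over a DG commutative algebra}

Throughout, $\KK$ is $\mathbb{R}$ or $\mathbb{C}$. DG commutative algebras (DGCAs) are unital and $\mathbb{Z}$-graded, and we write $S$ and $R$ for the graded algebras underlying $\fS$ and $\fR$. We use the Koszul sign rule. Differentials are denoted by $d$, and $[d,f]=df-(-1)^{|f|}fd$.

\subsection{Basic notions}

We follow \cite[Section~2]{BSSX}. An \emph{$L_\infty[1]$ $\fS$-algebra} is an $L_\infty[1]$ algebra $(\sA,q_1,q_2,\dots)$ in which $(\sA,q_1)$ is a DG $\fS$-module and the $q_k$ with $k\geq 2$ are $S$-multilinear. Morphisms are $L_\infty[1]$ morphisms $(f_1,f_2,\dots)$ with $S$-multilinear coefficients. Equivalently, they are morphisms between the associated coaugmented DG $\fS$-coalgebras $\Sym_S(\sA)$. A morphism is a \emph{quasi-isomorphism} if $f_1$ is one.

A DG module $E$ defines an \emph{abelian} algebra $E_\ab$, with $q_k=0$ for $k\geq2$. An algebra is \emph{$\fS$-linearizable} if it is isomorphic to an abelian one. It is \emph{$\fS$-homotopy abelian} if a zig-zag of quasi-isomorphisms joins it to an abelian one. Restriction of scalars preserves both properties.

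A DG $\fS$-module is \emph{semi-free} if it has a homogeneous $S$-basis $B_0\sqcup B_1\sqcup\cdots$ such that $d$ maps each $B_i$ into the span of the $B_j$ with $j<i$. We use the following facts \cite[\S6]{FHT}.
\begin{itemize}
\item Every DG module $\sA$ has a \emph{semi-free resolution}, that is, a quasi-isomorphism $p:P\to\sA$ with $P$ semi-free. Any two are related by a homotopy equivalence that commutes with the maps to $\sA$ up to homotopy.
\item If $P$ is semi-free, then $\Hom_S(P,-)$ and $P\otimes_S-$ preserve quasi-isomorphisms.
\item Tensor products and scalar extensions of semi-free modules are semi-free.
\end{itemize}
In particular, $\Ext^1_\fS(\sA\dotimes_\fS\sA,W)=H^1\Hom_S(P\otimes_SP,W)$ for every DG module $W$.

\subsection{Two obstructions}

For an $L_\infty[1]$ $\fS$-algebra $\sA$ with semi-free resolution $p:P\to\sA$, set
\[ \beta_\fS(\sA)=[q_2\circ(p\otimes p)]\in H^1\Hom_S(P\otimes_SP,\sA). \]
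By the first fact above, this class does not depend on the resolution.

\begin{lemma}\label{lem:beta}
If $\sA$ and $\sA'$ are quasi-isomorphic, then $\beta_\fS(\sA)=0$ if and only if $\beta_\fS(\sA')=0$. In particular, $\beta_\fS(\sA)=0$ whenever $\sA$ is $\fS$-homotopy abelian.
\end{lemma}

\begin{proof}
Let $(f_1,f_2,\dots):\sA\to\sA'$ be a quasi-isomorphism. Then $f_1p$ is a semi-free resolution of $\sA'$. The morphism identity in arity two reads $[d,f_2]=f_1q_2-q_2'(f_1\otimes f_1)$. Hence composition with $f_1$ sends $\beta_\fS(\sA)$ to $\beta_\fS(\sA')$. This composition is bijective on cohomology, because $P\otimes_SP$ is semi-free.
\end{proof}

The second obstruction detects brackets of higher arity.

\begin{lemma}\label{lem:fibre}
Let $\fS$ be the free graded commutative algebra on $t_1,\dots,t_r$, with zero differential, and regard $\KK=S/(t_1,\dots,t_r)$ as an $\fS$-algebra. Let $\sA$ be an $L_\infty[1]$ $\fS$-algebra that is semi-free as a DG module. Suppose that $\KK\otimes_S\sA$ is the direct sum of an abelian algebra and a nonabelian algebra with $q_1=0$. Then $\sA$ is not $\fS$-homotopy abelian.
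\end{lemma}

\begin{proof}
Let $\fK=\fS[\eta_1,\dots,\eta_r]$, with $d\eta_i=t_i$, be the Koszul algebra. It is a semi-free $\fS$-module, so extension of scalars to $\fK$ preserves quasi-isomorphisms. If $\sA$ were $\fS$-homotopy abelian, then $\fK\otimes_S\sA$ would therefore be $\KK$-homotopy abelian. Since $\sA$ is semi-free and $\fK\to\KK$ is a quasi-isomorphism, the map $\fK\otimes_S\sA\to\KK\otimes_S\sA$ is a strict quasi-isomorphism. So $\KK\otimes_S\sA$ would be $\KK$-homotopy abelian as well. But its minimal model has a nonzero bracket, and over a field quasi-isomorphic algebras have isomorphic minimal models \cite{Man}. This is a contradiction.
\end{proof}

\subsection{Algebras associated with formal maps}\label{sec:maps}

Suppose that $\fS$ has zero differential, and let $V$ and $W$ be free graded $S$-modules of finite rank. Let $\Lambda=\widehat{\Sym}_S(V^\vee)$ be the algebra of formal functions on $V$, completed degreewise, and let $v\in V^\vee\otimes_SV$ be the generic element. Every $\cF\in\Lambda\otimes_SW$ of degree one without constant term has a unique expansion
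\[ \cF=\sum_{k\geq1}\frac1{k!}\,q_k(v,\dots,v),\qquad q_k\in\Hom^1_S(\Sym^k_SV,W). \]
Extend the $q_k$ to $V\oplus W$ by declaring them zero when some argument lies in $W$. All composites of brackets then vanish, so we obtain an $L_\infty[1]$ $\fS$-algebra $Z(\cF)$. It is semi-free as a DG module.

\begin{lemma}\label{lem:contact}
The isomorphism class of $Z(\cF)$ is unchanged by a degree-preserving formal change of coordinates on $V$ fixing the origin, and by applying to $\cF$ a $\Lambda$-linear automorphism of $\Lambda\otimes_SW$ of degree zero.
\end{lemma}

\begin{proof}
The dual of the DG coalgebra of $Z(\cF)$ is $\widehat{\Sym}_S(V^\vee\oplus W^\vee)$. Its differential is zero on $\Lambda$, and it is given on $\Lambda\otimes_SW^\vee$ by pairing with $\cF$. Each of the two operations induces a continuous automorphism of this augmented $S$-algebra that intertwines the old and the new differential. Since $V$ and $W$ are free of finite rank, such automorphisms are dual to $L_\infty[1]$ isomorphisms.
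\end{proof}

\section{Kapranov algebras under restriction of scalars}

\subsection{DG Lie algebroids}

Let $\cL$ be a DG Lie algebroid over $(\cM,Q)$, with anchor $\rho$, and let $\fR$ and $\sL$ be as in the introduction. The universal enveloping algebra $\cU=\cU(\cL)$ is a DG algebra and a DG $\fR$-coalgebra. Its comultiplication and counit $\eta$ satisfy
\begin{equation}\label{eq:Delta}
\Delta(lu)=(l\otimes1+1\otimes l)\Delta(u),\qquad \eta(lu)=\rho(l)\eta(u)\qquad(l\in\sL,\ u\in\cU).
\end{equation}
We recall the following from \cite[Propositions~3.4 and~3.5, Theorem~3.7]{BSSX}. A torsion-free $\cL$-connection on $\cL$ determines an isomorphism of graded $R$-coalgebras $\pbw:\Sym_R(\sL)\to\cU$ that is the identity on $R\oplus\sL$. Transporting the differential of $\cU$ along $\pbw$ defines the Kapranov algebra. Its binary bracket is minus the Atiyah cocycle of the connection.

\subsubsection{Connections along a module}

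Let $\mu:E\to\sL$ be a morphism of DG $\fR$-modules. An \emph{$E$-connection} on a DG $\fR$-module $W$ is a $\KK$-linear map $\nabla:E\otimes_\KK W\to W$ of degree zero such that
\[ \nabla_{re}w=r\nabla_ew,\qquad \nabla_e(rw)=\rho(\mu e)(r)\,w+(-1)^{|e||r|}r\nabla_ew. \]
An $\sL$-connection induces an $E$-connection through $\mu$. The \emph{Atiyah cocycle} of $\nabla$ is
\[ \At^\nabla(e,w)=[d,\nabla](e,w)=d\nabla_ew-\nabla_{de}w-(-1)^{|e|}\nabla_edw. \]
Since $\rho\mu$ is a cochain map, $\At^\nabla$ is a cocycle in $\Hom^1_R(E\otimes_RW,W)$. We call $\nabla$ \emph{compatible} if $\At^\nabla=0$. If $\At^\nabla=[d,\phi]$ with $\phi$ bilinear over $R$, then $\nabla-\phi$ is a compatible connection.

Let $g:W\to W'$ be a morphism of DG modules carrying $E$-connections $\nabla$ and $\nabla'$. Then $\kappa(e,w)=g\nabla_ew-\nabla'_e(gw)$ is $R$-bilinear, and
\begin{equation}\label{eq:natural}
[d,\kappa]=g\circ\At^\nabla-\At^{\nabla'}\circ(\id\otimes g).
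\end{equation}
Thus the cohomology class of $\At^\nabla$ is independent of $\nabla$ and natural in $W$.

\subsubsection{PBW for modules mapping to $\sL$}

In the next statement, $E$ need not be projective and $\mu$ need be neither injective nor surjective.

\begin{proposition}\label{prop:pbw}
Let $\mu:E\to\sL$ be a morphism of DG $\fR$-modules. If $E$ carries a compatible $E$-connection, then $\mu$ is the linear part of an $L_\infty[1]$ $\fR$-morphism from $E_\ab$ to the Kapranov algebra $\sL$.
\end{proposition}

\begin{proof}
Extend each $\nabla_e$ to a derivation of $\Sym_R(E)$ acting on $R$ by $\rho(\mu e)$. This is a compatible $E$-connection that preserves each $\Sym^n_R(E)$, and
\begin{equation}\label{eq:coder}
\Delta\circ\nabla_e=(\nabla_e\otimes\id+\id\otimes\nabla_e)\circ\Delta .
\end{equation}

Let $W$ be a module with an $E$-connection $\nabla^W$, and let $\Psi:\Sym_R(E)\to W$ be $R$-linear of degree zero. Put $D_e\Psi=\nabla^W_e\circ\Psi-\Psi\circ\nabla_e$. The two anchor terms cancel, so $e\otimes X\mapsto(D_e\Psi)(X)$ is a well-defined $R$-linear map $E\otimes_R\Sym_R(E)\to W$. Composing it with the components $\Sym^n_R(E)\to E\otimes_R\Sym^{n-1}_R(E)$ of $\Delta$ gives an $R$-linear map $T\Psi$, which vanishes on $R$ and satisfies
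\[ (T\Psi)(e_1\odot\cdots\odot e_n)=\sum_{k=1}^n\varepsilon_k\,(D_{e_k}\Psi)(e_1\odot\cdots\widehat{e_k}\cdots\odot e_n). \]
Here $\varepsilon_k=(-1)^{|e_k|(|e_1|+\cdots+|e_{k-1}|)}$. Call $\Psi$ \emph{radial} if $T\Psi=n\Psi$ on $\Sym^n_R(E)$ for every $n$. The restriction of $T\Psi$ to $\Sym^n_R(E)$ depends only on the restriction of $\Psi$ to $\Sym^{n-1}_R(E)$. Hence each $w\in W^0$ is the value at $1$ of exactly one radial map.

Equip $\cU$ with the compatible connection $\nabla_eu=\mu(e)u$, and let $\Phi:\Sym_R(E)\to\cU$ be the radial map with $\Phi(1)=1$. Then $\Phi(e)=\mu(e)$ for $e\in E$. Both connections and $\Delta$ commute with the differentials, so induction on $n$ shows that $\Phi$ is a cochain map.

We now show that $\Phi$ is a morphism of coalgebras. Give $\cU\otimes_R\cU$ the tensor product connection. By \eqref{eq:Delta}, the comultiplication of $\cU$ intertwines the connections, so $\Delta\circ\Phi$ is radial. Write $\Psi*\Psi'=(\Psi\otimes\Psi')\circ\Delta$. By \eqref{eq:coder},
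\[ D_e(\Phi*\Phi)=(D_e\Phi)*\Phi+\Phi*(D_e\Phi). \]
Apply this with $e=e_k$ to $e_1\odot\cdots\widehat{e_k}\cdots\odot e_n$, multiply by $\varepsilon_k$, and sum over $k$. Grouping the terms according to the tensor factor in which $e_k$ occurs gives
\[ T(\Phi*\Phi)=(T\Phi)*\Phi+\Phi*(T\Phi). \]
Since $\Delta$ maps $\Sym^n$ into $\bigoplus_{i+j=n}\Sym^i\otimes_R\Sym^j$, it follows that $\Phi*\Phi$ is radial. Both $\Delta\circ\Phi$ and $\Phi*\Phi$ send $1$ to $1\otimes1$, so they are equal. Likewise, $\eta\circ\Phi$ and the counit of $\Sym_R(E)$ are radial maps to $R$ sending $1$ to $1$, so they are equal.

Therefore $\pbw^{-1}\circ\,\Phi$ is a morphism of coaugmented DG $\fR$-coalgebras that restricts to $\mu$ on $E$. It is the required $L_\infty[1]$ morphism.
\end{proof}

\begin{remark}
The case $E=\sL$ is the linearization theorem of \cite{BSSX} over $\fR$. Next, suppose that the anchor annihilates the image of $\gamma:\fS\to\fR$. Then $E=R\otimes_S\sL$ carries the compatible $\sL$-connection $\nabla_l(r\otimes l')=\rho(l)(r)\otimes l'$. Composing the resulting morphism with $\sL\to E$ gives an $\fS$-linear morphism $\sL_\ab\to\sL$ whose linear part is the identity, so $\sL$ is $\fS$-linearizable. For $\fS=\KK$, this is the linearization theorem of \cite{BSSX} over $\KK$.
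\end{remark}

\subsection{The Atiyah class relative to a change of base}

Fix a morphism $\gamma:\fS\to\fR$ and a semi-free resolution $p:P\to\sL$ of the DG $\fS$-module $\sL$, with basis $\{v_i\}$. Put
\[ E=R\otimes_SP,\qquad \mu:E\to\sL,\quad \mu(r\otimes v)=r\,p(v). \]
The formula
\begin{equation}\label{eq:nabla0}
\nabla_l\Big(\sum_ir_i\otimes v_i\Big)=\sum_i\rho(l)(r_i)\otimes v_i
\end{equation}
defines an $\sL$-connection on $E$, and hence an $E$-connection.

\begin{definition}
The \emph{Atiyah class of $\cL$ relative to $\gamma$} is the class of this $E$-connection:
\[ \alpha_\gamma=[\At^\nabla]\in H^1\Hom_R(E\otimes_RE,E)=H^1\Hom_S(P\otimes_SP,\,R\otimes_SP). \]
\end{definition}

By \eqref{eq:natural}, a homotopy equivalence between two resolutions identifies the Atiyah classes of the two $\sL$-connections. Pulling back along homotopic maps $\mu$ gives equal classes. So $\alpha_\gamma$ does not depend on the choices. Applying \eqref{eq:natural} to $g=\mu$ gives
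\begin{equation}\label{eq:alphabeta}
\mu_*\alpha_\gamma=-\beta_\fS(\sL).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cL$ be a DG Lie algebroid and $\gamma:\fS\to\fR$ a morphism of DGCAs.
\begin{enumerate}
\item\label{m1} If $\alpha_\gamma=0$, then $p$ is the linear part of an $L_\infty[1]$ $\fS$-quasi-isomorphism $P_\ab\to\sL$.
\item\label{m2} If $\sL$ is $\fS$-homotopy abelian, then $\beta_\fS(\sL)=0$.
\item\label{m3} Suppose that $\mu$ is a quasi-isomorphism, as is the case when $\gamma$ is one. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha_\gamma=0$;
\item $\sL$ is $\fR$-homotopy abelian;
\item $\sL$ is $\fS$-homotopy abelian;
\item $\beta_\fS(\sL)=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
If $\alpha_\gamma=0$, then $E$ carries a compatible $E$-connection. Proposition~\ref{prop:pbw} gives an $L_\infty[1]$ $\fR$-morphism $E_\ab\to\sL$ with linear part $\mu$. Restrict scalars and precompose with the strict morphism $P_\ab\to E_\ab$, $v\mapsto1\otimes v$. This proves \ref{m1}. Assertion \ref{m2} is Lemma~\ref{lem:beta}.

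For \ref{m3}, note first that if $\gamma$ is a quasi-isomorphism, then so is $P\to R\otimes_SP$, and hence so is $\mu$. Now assume that $\mu$ is a quasi-isomorphism. The morphism $E_\ab\to\sL$ just constructed shows that (a) implies (b). Restriction of scalars shows that (b) implies (c), and (c) implies (d) by \ref{m2}. Finally, $\mu_*$ is bijective because $P\otimes_SP$ is semi-free, so (d) implies (a) by \eqref{eq:alphabeta}.
\end{proof}

\subsubsection{Homotopy abelianness over $\fR$}

Taking $\gamma=\id$ in Theorem~\ref{thm:main}\ref{m3} gives the following.

\begin{corollary}\label{cor:R}
The Kapranov algebra $\sL$ is $\fR$-homotopy abelian if and only if the image of the Atiyah class of $\cL$ in $\Ext^1_\fR(\sL\dotimes_\fR\sL,\sL)$ vanishes.
\end{corollary}

If $\sL$ is semi-free over $\fR$, one may take $P=\sL$. In that case, by Theorem~\ref{thm:main}\ref{m1}, being $\fR$-homotopy abelian is equivalent to being $\fR$-linearizable.

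\subsubsection{Homotopy abelianness over a square-zero extension}

Let $\Der(S,R)$ be the DG $\fR$-module of $\KK$-linear derivations $S\to R$ along $\gamma$. The anchor induces a morphism of DG $\fR$-modules
\[ \rho_\gamma:\sL\to\Der(S,R),\qquad l\mapsto\rho(l)\circ\gamma. \]

\begin{proposition}\label{prop:null}
If $\rho_\gamma$ vanishes in the derived category of $\fS$, for instance if it is null-homotopic, then $\alpha_\gamma=0$. Consequently $\sL$ is $\fS$-homotopy abelian.
\end{proposition}

\begin{proof}
For $\theta\in\Der(S,R)$, define $\widetilde\theta:P\to E$ by $\widetilde\theta(\sum s_iv_i)=\sum\theta(s_i)\otimes v_i$. Then
\[ \widetilde\theta(sv)=\theta(s)\otimes v+(-1)^{|\theta||s|}\gamma(s)\,\widetilde\theta(v)\qquad(s\in S,\ v\in P). \]
Both $[d,\widetilde\theta\,]$ and $\widetilde{[d,\theta]}$ satisfy this rule with $[d,\theta]$ in place of $\theta$. Hence their difference
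\[ a(\theta)=[d,\widetilde\theta\,]-\widetilde{[d,\theta]} \]
is $S$-linear. From the definition, $a(r\theta)=(-1)^{|r|}r\,a(\theta)$ and $[d,a(\theta)]=-a([d,\theta])$. So $a:\Der(S,R)\to\Hom_S(P,E)$ is a closed $R$-linear map of degree one.

For the connection \eqref{eq:nabla0} and $u,v\in P$, we have $\nabla_{1\otimes u}(1\otimes v)=\widetilde\theta(v)$ with $\theta=\rho_\gamma(pu)$. Therefore
\[ \At^\nabla(1\otimes u,1\otimes v)=a\big(\rho_\gamma(pu)\big)(v). \]
In other words, $\alpha_\gamma$ is represented by $a\circ\rho_\gamma\circ p\in\Hom^1_S(P,\Hom_S(P,E))$. By hypothesis $\rho_\gamma\circ p$ is a coboundary, and so this cocycle is a coboundary too.
\end{proof}

Let $\fC=R\oplus\Gamma(\cL^\vee)[-1]$ be the quotient of the Chevalley--Eilenberg algebra of $\cL$, with its total differential, by the forms of arity at least two. Let $\gamma:\fC\to\fR$ be the projection. We fix signs as follows. For $l\in\sL$, contraction with $l$, extended by zero on $R$, is a derivation $\iota_l:\fC\to R$ along $\gamma$. It has degree $|l|-1$, and $\iota_{rl}=r\iota_l$. The differential of $\fC$ is determined by $\gamma d=Q\gamma$ and the Cartan formula
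\begin{equation}\label{eq:Cartan}
[d,\iota_l]=\iota_{dl}+(-1)^{|l|}\rho(l)\circ\gamma.
\end{equation}
On $\Gamma(\cL^\vee)[-1]$ it is the differential induced by that of $\sL$. On $R$ it is $Q+d_\cL$, where $\iota_l(d_\cL r)=\rho(l)r$.

\begin{theorem}\label{thm:C}
The Kapranov algebra of any DG Lie algebroid is $\fC$-homotopy abelian. Hence it is $\fS$-homotopy abelian whenever $\fS\to\fR$ factors through $\fC$.
\end{theorem}

\begin{proof}
The map $h(l)=(-1)^{|l|}\iota_l$ is $R$-linear of degree $-1$. By \eqref{eq:Cartan},
\[ [d,h(l)]+h(dl)=\rho(l)\circ\gamma. \]
So $\rho_\gamma$ is null-homotopic, and Proposition~\ref{prop:null} applies.
\end{proof}

\begin{remark}
Since $\fC\to\fR$ is surjective, $\fC$-linearizability is the same as $\fR$-linearizability. Thus Theorem~\ref{thm:C} has no strict analogue unless the Atiyah class vanishes.
\end{remark}

\subsection{Application to Lie pairs}

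Let $(L,A)$ be a Lie pair and $\fR=(\Omega_A^\bullet,d_A)$. We recall the associated DG Lie algebroid $\pi^!L\to A[1]$ from \cite[Section~3.3]{BSSX}. Its sections are the pairs $(X,\sigma)\in\XX(A[1])\times\Omega_A(L)$ having the same image in $\Omega_A(TM)$, where $M$ is the base of the pair. Its anchor is $(X,\sigma)\mapsto X$. Its differential is the bracket with $s=(d_A,\sum_i\xi^i\otimes e_i)$, where $(e_i)$ is a local frame of $A$ with dual frame $(\xi^i)$. The Kapranov algebra of $\pi^!L$ is $\fR$-quasi-isomorphic to the Kapranov algebra $\Omega_A(L/A)$ of the pair \cite[Theorem~3.22]{BSSX}.

Let $\gamma:(\Omega_L^\bullet,d_L)\to(\Omega_A^\bullet,d_A)$ be the restriction of forms, and let $J$ be its kernel.

\begin{theorem}\label{thm:pair}
Let $(L,A)$ be a Lie pair.
\begin{enumerate}
\item\label{p1} The Kapranov algebra $\Omega_A(L/A)$ is $\fR$-homotopy abelian if and only if the Atiyah class of the pair vanishes in the derived category of $\fR$.
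\item\label{p2} It is always homotopy abelian over $\Omega_L^\bullet/J^2$, and hence over $\Omega^\bullet_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The binary bracket of $\Omega_A(L/A)$ represents the Atiyah class of the pair, up to sign. So \ref{p1} follows from Corollary~\ref{cor:R} for $\pi^!L$ and Lemma~\ref{lem:beta}.

Every derivation along $\gamma$ vanishes on $J^2$. By Proposition~\ref{prop:null}, to prove \ref{p2} it suffices to find a null-homotopy of $\rho_\gamma:\Gamma(\pi^!L)\to\Der(\Omega_L,\Omega_A)$. For homogeneous sections, define
\[ h\Big(X,\sum_jf_j\otimes\zeta_j\Big)=\sum_j(-1)^{|f_j|}f_j\cdot(\gamma\circ\iota_{\zeta_j}),\qquad f_j\in\Omega_A,\ \zeta_j\in\Gamma(L). \]
This map is $R$-linear of degree $-1$. We claim that
\begin{equation}\label{eq:hpair}
[d,h(l)]+h(dl)=\rho_\gamma(l).
\end{equation}
Both sides are local and $R$-linear in $l$, so it is enough to treat two types of generators.

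First let $l=(\iota_a,0)$ with $a\in\Gamma(A)$. Then $h(l)=0$, and the second component of $dl=[s,l]$ is $1\otimes a$. Both sides of \eqref{eq:hpair} equal $\iota_a\circ\gamma$.

Next let $l=(Y,1\otimes\zeta)$, of degree zero. By Cartan's formula, $[d,h(l)]$ is the Lie derivative along $\zeta$ followed by $\gamma$. The second component of $[s,l]$ is $\sum_i\big(\xi^i\otimes[e_i,\zeta]-Y(\xi^i)\otimes e_i\big)$. On a function $f\in C^\infty(M)$, both sides of \eqref{eq:hpair} therefore give $\rho(\zeta)f$. On $\omega\in\Gamma(L^\vee)$, the left side gives
\[ \sum_i\xi^i\big(\rho(\zeta)(\omega(e_i))-\omega([\zeta,e_i])\big)+\sum_i\big(Y(\xi^i)\,\omega(e_i)-\xi^i\,\omega([e_i,\zeta])\big)
=Y\Big(\sum_i\omega(e_i)\,\xi^i\Big), \]
which is $Y(\gamma\omega)$. Both sides of \eqref{eq:hpair} are derivations along $\gamma$, so they agree.
\end{proof}

Now let $X$ be a complex manifold and $(L,A)=(T_X\otimes\mathbb{C},T^{0,1}_X)$. Then $\fR$ is the Dolbeault algebra, $\Omega_L^\bullet$ is the complex de Rham algebra, and $\Omega_L^\bullet/J^2=\Omega_X^{0,\bullet}\oplus\Omega_X^{1,\bullet}$. When $X$ is K\"ahler, the Kapranov algebra of this pair is isomorphic to Kapranov's original one \cite{LSX,BSSX}.

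\begin{corollary}\label{cor:Kahler}
If $X$ is a compact K\"ahler manifold, then the Kapranov algebra $\Omega_X^{0,\bullet}(T^{1,0}_X)$ is homotopy abelian over $\fR=(\Omega_X^{0,\bullet},\bar\partial)$.
\end{corollary}

\begin{proof}
Let $\fS$ be the algebra of complex conjugates of global holomorphic forms, with zero differential. By Hodge theory, its elements are closed and are precisely the harmonic forms of types $(0,q)$. Thus $\fS$ is a DG subalgebra of the de Rham algebra, and the composite $\fS\to\Omega_L^\bullet\to\fR$ is a quasi-isomorphism. By Theorem~\ref{thm:pair}\ref{p2}, the Kapranov algebra of $\pi^!L$ is $\fS$-homotopy abelian. By Theorem~\ref{thm:main}\ref{m3}, it is $\fR$-homotopy abelian.
\end{proof}

On a compact K\"ahler manifold with a nonzero real Chern class of positive degree, such as a K3 surface, the Atiyah class is nonzero \cite{At}. The Kapranov algebra is then $\fR$-homotopy abelian without being $\fR$-linearizable. The following example shows that the K\"ahler hypothesis cannot be dropped.

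\begin{example}\label{ex:nil}
The structure equations
\[ d\omega^1=d\omega^2=0,\qquad d\omega^3=\omega^1\wedge\bar\omega^2,\qquad d\omega^4=\omega^2\wedge\bar\omega^3 \]
for $(1,0)$-forms $\omega^i$ define a real nilpotent Lie algebra of dimension eight with an integrable complex structure. The structure constants are rational, so the simply connected group has a cocompact lattice \cite{Mal}. Let $X$ be the quotient, and let $(e_i)$ be the frame of $T^{1,0}_X$ dual to $(\omega^i)$. Then
\[ \bar\partial e_1=\bar\omega^2\otimes e_3,\qquad\bar\partial e_2=\bar\omega^3\otimes e_4,\qquad\bar\partial e_3=\bar\partial e_4=0. \]
Hence $\Omega^{0,\bullet}_X(T_X^{1,0})$ is semi-free over $\fR$, and its class $\beta_\fR$ is, up to sign, the ordinary Atiyah class of $X$.

Consider the connection with $(0,1)$-part $\bar\partial$ for which the $e_i$ are parallel in the $(1,0)$-directions. Since $\partial\bar\omega^2=0$ and $\partial\bar\omega^3=\bar\omega^1\wedge\omega^2$, its curvature shows that the Atiyah class is represented, up to sign, by
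\[ \bar\omega^1\otimes\omega^2\otimes\omega^2\otimes e_4. \]
Suppose that this equals $\bar\partial\big(\sum\tau^k_{ij}\,\omega^i\otimes\omega^j\otimes e_k\big)$. The form $\bar\omega^1$ does not occur in any $\bar\partial e_i$, so comparing coefficients of $\bar\omega^1$ gives $\bar e_1(\tau^4_{22})=1$. This is impossible, because $X$ is compact and $\bar e_1$ has zero divergence for the invariant volume form. By Lemma~\ref{lem:beta}, the Kapranov algebra of $X$ is not $\fR$-homotopy abelian.
\end{example}

\section{Higher obstructions}

We now show that the hypothesis on $\mu$ in Theorem~\ref{thm:main}\ref{m3} cannot be removed.

\subsection{Tangent DG Lie algebroids}

Fix $n\geq3$. Let $\cM$ be the graded manifold over a point with
\[ R=\KK[x,y,\xi],\qquad |x|=2,\quad|y|=2n-2,\quad|\xi|=2n-1, \]
and let $Q=xy\,\partial_\xi$. Let $\fS=\KK[t]$, with $|t|=2n-2$, and put $\gamma(t)=y-x^{n-1}$.

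\begin{theorem}\label{thm:node}
The Kapranov algebra $\XX(\cM)$ is $\fS$-quasi-isomorphic to the direct sum of an abelian algebra and the algebra $Se\oplus Se'$ whose only nonzero brackets are given by
\[ q_1(e)=te',\qquad q_n(e,\dots,e)=n!\,e'. \]
In particular $\beta_\fS(\XX(\cM))=0$. However, $\XX(\cM)$ is not $\fS$-homotopy abelian.
\end{theorem}

\begin{proof}
Use the flat connection for which the coordinate vector fields are parallel. Then $\pbw$ sends each monomial in $\partial_x,\partial_y,\partial_\xi$ to the same monomial, read as a differential operator. The differential of $\cU$ is $[Q,-]$. So the brackets are determined by
\[ q_1(\partial_x)=-y\,\partial_\xi,\qquad q_1(\partial_y)=-x\,\partial_\xi,\qquad q_2(\partial_x,\partial_y)=-\partial_\xi, \]
all other brackets of coordinate vector fields being zero.

The Koszul complex $\fR$ is quasi-isomorphic to
\[ O=\KK[x,y]/(xy)=S[x]/(x^n+tx), \]
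which is free over $S$ with basis $1,x,\dots,x^{n-1}$. As $\XX(\cM)$ is semi-free over $\fR$, the map $\XX(\cM)\to O\otimes_R\XX(\cM)$ is a strict quasi-isomorphism. In the notation of Section~\ref{sec:maps}, its target is $Z(\cF)$, where $V=O\partial_x\oplus O\partial_y$, $W=O\partial_\xi$ and
\[ \cF=-(ya+xb+ab)\,\partial_\xi=-(x+a)(y+b)\,\partial_\xi. \]
Here $a=\sum_{i<n}a_ix^i$ and $b=\sum_{i<n}b_ix^i$, and $\Lambda=S[[a_i,b_i]]$ is concentrated in even degrees. We simplify $\cF$ using Lemma~\ref{lem:contact}.

Put $z=x+a$. The elements $1,z,\dots,z^{n-1}$ form a $\Lambda$-basis of $\Lambda\otimes_SO$, since they do so at the origin. Let $T^n+\sum_{k<n}c_kT^k$ be the characteristic polynomial of multiplication by $z$. Its coefficients are polynomials in $t$ and the $a_i$, and at $a=0$ it equals $T^n+tT$. Write $y+b=\sum_{k<n}g_kz^k$. At the origin $g_0=t$, $g_{n-1}=1$, and the other $g_k$ vanish. By the Cayley--Hamilton theorem,
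\[ z\,(y+b)=-g_{n-1}c_0+\sum_{k=1}^{n-1}u_kz^k,\qquad\text{where } u_k=g_{k-1}-g_{n-1}c_k. \]
Set $u_0=g_{n-1}-1$. All the $u_k$ vanish at the origin, and for fixed $a$ the maps $(b_i)\mapsto(g_k)\mapsto(u_k)$ are invertible affine maps. So $(a_i,u_k)$ is a coordinate system on $V$. In the basis $g_{n-1}\partial_\xi,\,-z\partial_\xi,\dots,-z^{n-1}\partial_\xi$, the components of $\cF$ are
\[ (c_0,u_1,\dots,u_{n-1}). \]

It remains to compute $c_0=\det(-z)$. Multiplication by $z$ preserves the ideal generated by $x$, which is isomorphic to $\Lambda[x]/(x^{n-1}+t)$ as a module, and it acts on the quotient $\Lambda$ by $a_0$. Hence $c_0=-a_0\nu$, where $\nu$ is the determinant of $-z$ on $\Lambda[x]/(x^{n-1}+t)$. At $t=0$ this operator is triangular, so $\nu=(-a_0)^{n-1}$. At $a=0$ we have $\nu=t$. Therefore $\nu=(-a_0)^{n-1}+tw$, where $w$ has degree zero and equals $1$ at $a=0$. Replace the coordinate $a_0$ by $s=-a_0w^{-1/(n-1)}$. Then
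\[ c_0=(-a_0)^n+tw\,(-a_0)=w^{n/(n-1)}(s^n+ts). \]
After rescaling the first basis vector, $\cF$ has components $(s^n+ts,u_1,\dots,u_{n-1})$. This gives the stated direct sum.

The binary bracket of this model is zero, so $\beta_\fS(\XX(\cM))=0$ by Lemma~\ref{lem:beta}. Modulo $t$, the summand $Se\oplus Se'$ has $q_1=0$ and $q_n\neq0$. By Lemma~\ref{lem:fibre}, the model is not $\fS$-homotopy abelian.
\end{proof}

\subsection{Lie pairs}

Let $Y$ and $C$ be finite-dimensional vector spaces, and let $f=f_2+\cdots+f_m:Y\to C$ be a polynomial map, with $m\geq 2$ and $f_k$ homogeneous of degree $k$. Replacing $C$ by a subspace, we assume that the image of $f$ spans $C$.

Let $N=\Sym(Y)/\Sym^{>m}(Y)$, with augmentation ideal $\fn=Y\oplus\fn^2$. By polarization, there is a unique linear map $\lambda:\fn\to C$ that vanishes on $Y$ and satisfies
\[ \lambda(\log(1+y))=f(y)\qquad(y\in Y). \]
It is surjective. Write $\fa=\ker\lambda=Y\oplus\fa'$ with $\fa'\subset\fn^2$, and choose a section of $\lambda$ to identify $\fn^2$ with $\fa'\oplus C$.

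Let $\fg$ be the external direct sum $\fa\oplus N$. Make it a nilpotent Lie algebra by declaring both summands abelian and setting $[w,a]=aw\in N$ for $w\in N$ and $a\in\fa$. Let $\fh=\KK1\oplus Y\subset N$. Then $(\fg,\fh)$ is a Lie pair over a point, with $\fg/\fh=\fa\oplus\fn^2$. Its Chevalley--Eilenberg algebra is
\[ \fR=\textstyle\bigwedge\fh^\vee=\fS[\epsilon],\qquad\text{where }\fS=\bigwedge Y^\vee \]
and $\epsilon$ is the degree one generator dual to $1\in\fh$. The differentials are zero.

\begin{theorem}\label{thm:universal}
Over $\fS$, the Kapranov algebra of $(\fg,\fh)$ is isomorphic to an algebra with the following description. Its underlying graded module has $S\otimes(Y\oplus C[-1])$ as a direct summand, and its brackets of arity at least two are the Taylor coefficients of $f$ on this summand, extended by zero. It is $\fS$-homotopy abelian if and only if $f=0$.
\end{theorem}

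\begin{proof}
Put $\cU_B=\cU(\fg)/\cU(\fg)\fh$. The Kapranov algebra is obtained by transporting the Chevalley--Eilenberg differential of $R\otimes\cU_B$ along a coalgebra isomorphism $\Sym(\fg/\fh)\to\cU_B$ \cite{LSX}. Any other such isomorphism preserving $1$ gives an isomorphic algebra. We use the one induced by multiplication, $\Sym(\fa)\otimes\Sym(\fn^2)\to\cU_B$, which is bijective by the classical PBW theorem.

Let $\pr:N\to\fn^2$ be the projection with kernel $\fh$. For $h\in\fh$, $a\in\fa$ and $u\in\fn^2$, we have the identity of formal series
\[ h\cdot\exp(a)\exp(u)=\exp(a)\exp(u)\,\pr(e^ah) \]
with coefficients in $\cU_B$, where $e^ah$ is computed in $N$. Let $\theta\in Y^\vee\otimes Y\subset S\otimes N$ be the canonical element. It is odd, so $\theta^2=0$. The identity shows that the only nonzero brackets are the $R$-multilinear extensions of
\[ q_k(a_1,\dots,a_k)=\pr\big((\epsilon+\theta)\,a_1\cdots a_k\big),\qquad a_i\in\fa. \]
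Over $\fS$ we therefore have an algebra $Z(\cF)$ with $V=R\otimes\fa$ and $W=R\otimes\fn^2$.

Write the generic element of $V$ as $y+b+\epsilon c$. Here $y$ and $b$ are even, with values in $Y$ and $\fa'$, and $c$ is odd, with values in $\fa$. Their components are coordinates on $V$. We compute in the graded commutative algebra $\Lambda[\epsilon]\otimes N$:
\[ \cF=\pr\big((\epsilon+\theta)\,e^{y+b}(1+\epsilon c)\big)=\cF_0+\epsilon\cF_1, \]
where
\[ \cF_0=(e^{y+b}-1)\,\theta,\qquad\cF_1=e^{y+b}(1+c\theta)-1-y. \]
Since $\theta^2=0$, we have $\cF_0-\theta\cF_1=y\theta$. Next put $\zeta=(1+y)^{-1}\cF_1$ and
\[ g=(1+y)^{-1}\sum_{j\geq0}\frac{(-\zeta)^j}{j+1}\ \in\ 1+\Lambda^0\otimes\fn . \]
Since $1+\zeta=(1+y)^{-1}e^{y+b}(1+c\theta)$ and $(c\theta)^2=0$, we get
\[ g\cF_1=\log(1+\zeta)=y+b+c\theta-\log(1+y). \]
By the definition of $\lambda$, we have $\log(1+y)=y+\ell(y)+f(y)$, where $\ell$ takes values in $\fa'$ and has order at least two.

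The map $X_0+\epsilon X_1\mapsto(X_0-\theta X_1)+\epsilon\,gX_1$ is a $\Lambda$-linear automorphism of $\Lambda\otimes_SW$ of degree zero, and $b'=b-\ell(y)$ is a change of coordinates. By Lemma~\ref{lem:contact}, we may replace $\cF$ by
\[ y\theta+\epsilon\,\big(b'+c\theta-f(y)\big). \]
All terms except $-\epsilon f(y)$ are linear in the coordinates. Identifying $C[-1]$ with $\epsilon C$ by a suitable sign proves the first assertion.

If $f=0$, this algebra is abelian. If $f\neq0$, its reduction modulo $Y^\vee$ is given by $\epsilon(b'-f(y))$. Since $b'$ and $f(y)$ take values in the complementary subspaces $\fa'$ and $C$, the reduction is the direct sum of an abelian algebra and a nonabelian algebra on $Y\oplus C[-1]$ with $q_1=0$. Lemma~\ref{lem:fibre} completes the proof.
\end{proof}

Theorems~\ref{thm:node} and~\ref{thm:universal} show that $\beta_\fS(\sL)=0$ is not sufficient for homotopy abelianness. The last example shows that $\alpha_\gamma=0$ is not necessary.

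\begin{example}\label{ex:alpha}
Take $Y=\KK x$, $m=2$ and $C=0$ above. Then $N$ has basis $w_i=x^i$ for $i=0,1,2$, and $\fa$ has basis $a_1=x$, $a_2=x^2$. Let $\tau$ be the generator of $Y^\vee$ dual to $x$, so that $S=\KK[\tau]$ and $R=\KK[\tau,\epsilon]$. By Theorem~\ref{thm:universal}, the Kapranov algebra of $\cL=\pi^!\fg$ is $\fS$-homotopy abelian.

The module $\sL=\XX(\fh[1])\oplus(R\otimes\fg)$ has differential
\[ d\partial_\epsilon=w_0,\qquad d\partial_\tau=w_1,\qquad da_1=\epsilon w_1+\tau w_2,\qquad da_2=\epsilon w_2,\qquad dw_i=0. \]
It is semi-free over $\fS$, so we may take $P=\sL$. The section $l=a_1+\epsilon\partial_\tau$ satisfies $dl=\tau w_2$ and $\rho(l)=\epsilon\partial_\tau$. Choose a basis of $P$ containing $l$ and $w_2$. For the connection \eqref{eq:nabla0},
\[ \At^\nabla(1\otimes l,1\otimes l)=-\nabla_l(\tau\otimes w_2)=-\epsilon\otimes w_2. \]
Modulo $\tau$, the element $l$ is a cocycle. So if $\alpha_\gamma$ were zero, $\epsilon\otimes w_2$ would be a coboundary in $\KK[\epsilon]\otimes_\KK(\sL/\tau\sL)$, and $w_2$ would be a coboundary in $\sL/\tau\sL$. This is false, since the degree $-1$ part of $\sL$ is spanned by $\partial_\epsilon$ and $\partial_\tau$. Hence $\alpha_\gamma\neq0$.
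\end{example}

\end{document}
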